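\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm,enumerate}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\T}{\mathcal{T}}
\newcommand{\Tb}{\overline{\mathcal{T}}}
\newcommand{\D}{\mathcal{D}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Isom}{\operatorname{Isom}}
\newcommand{\Mod}{\operatorname{Mod}}

\title[Isometries of the Teichm\"uller--Coxeter complex]{Isometries of the Teichm\"uller--Coxeter complex, and a compact orbifold covered by moduli space}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
The Teichm\"uller--Coxeter complex of a closed surface of genus $g\geq 2$ is the geodesic completion of the Weil--Petersson metric obtained by reflecting augmented Teichm\"uller space in its strata. Yamada asked whether its isometry group is generated by the reflections and the extended mapping class group and, if not, how much larger it is. We answer the first question in the negative and we list all the isometries. They form an uncountable group with a simple subgroup of index $2^{\lfloor g/2\rfloor+2}$. We also show that the group considered by Yamada acts smoothly, properly and cocompactly on Teichm\"uller space itself, extending the usual action of the mapping class group. Hence moduli space is a covering space of a compact orbifold.
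\end{abstract}

\maketitle

\section{Introduction}

Throughout, $S$ is a closed connected oriented surface whose genus $g$ is at least $2$, and $\T$ is its Teichm\"uller space. We write $\Gamma$ for the group of transformations of $\T$ induced by the extended mapping class group $\Mod^*(S)$, and $\Gamma^+$ for the subgroup coming from orientation-preserving classes. Thus $\Gamma$ is $\Mod^*(S)$ when $g\geq 3$, and it is the quotient of $\Mod^*(S)$ by the hyperelliptic involution when $g=2$. This group is known to be the full symmetry group of many objects attached to $S$, among them:
\begin{enumerate}
\item the complex of curves \cite{Iv};
\item several Finsler metrics on $\T$: the Teichm\"uller metric \cite{Ro}, the Thurston metric \cite{Wa} and the earthquake metric \cite{HOPP};
\item the Weil--Petersson metric and its metric completion \cite{MW, Wo2};
\item every complete $\Gamma$-invariant Finsler metric on $\T$ of finite covolume, by work of Farb and Weinberger \cite{FW} completed by Avramidi \cite{Av}.
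\end{enumerate}

The Weil--Petersson metric is incomplete. Its metric completion $\Tb$ is the augmented Teichm\"uller space, in which disjoint curves are allowed to be pinched to nodes (see \cite{Wo2}). A geodesic of $\T$ which reaches a noded surface cannot be prolonged in $\Tb$. To remedy this, Yamada \cite{Ya1} glued infinitely many copies of $\Tb$ along their strata, following the pattern of a right-angled Coxeter group. He proved that the resulting space, which he named the Teichm\"uller--Coxeter complex, is CAT(0) and geodesically complete. Our first aim is to determine its isometries.

We need some notation. A \emph{curve} is an isotopy class of essential unoriented simple closed curves on $S$. Two distinct curves are \emph{disjoint} if their geometric intersection number is zero, and they \emph{intersect} otherwise. A \emph{simplex} is a set, possibly empty, of pairwise disjoint curves. The curves pinched at a point $y\in\Tb$ form a simplex $\sigma(y)$.

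\begin{definition}
Let $W$ be the group with one generator $s_c$ for each curve $c$, subject to the relations $s_c^2=1$ for all $c$, and $s_cs_d=s_ds_c$ for disjoint $c$ and $d$. For a simplex $\sigma$, let $W_\sigma$ be the subgroup generated by the $s_c$ with $c\in\sigma$. The group $\Gamma$ acts on $W$ by $\phi(s_c)=s_{\phi(c)}$, and we set
\[G=W\rtimes\Gamma.\]
\end{definition}

\begin{definition}
The \emph{Teichm\"uller--Coxeter complex} $\D$ is the quotient of $W\times\Tb$ obtained by identifying $(w,y)$ with $(wv,y)$ for all $v\in W_{\sigma(y)}$. The class of $(w,y)$ is denoted by $[w,y]$. The set $[w,\Tb]$ is called the \emph{chamber} $w$, and the chamber $1$ is the \emph{base chamber}. The distance between two points of $\D$ is the infimum of the lengths of the paths joining them which consist of finitely many Weil--Petersson segments, each lying in a chamber.
\end{definition}

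The group $G$ acts faithfully and isometrically on $\D$ by
\begin{equation}\label{action}
(v,\phi)\,[w,y]=[v\phi(w),\phi(y)].
\end{equation}
Yamada asked whether $G$ is the whole of $\Isom(\D)$ \cite[\S 7]{Ya1}. He raised the question again in his survey \cite{Ya2}, where he also asked how much larger the isometry group is if the answer is negative. As far as we know, both questions have remained open.

To state the answer, let $T_c\in\Gamma$ be the Dehn twist about $c$. If $c$ bounds a one-holed torus, let $t_c\in\Gamma$ be the half-twist supported in this torus, so that $t_c^2=T_c$. Otherwise let $t_c=T_c$. Let $\mathcal R$ be the set of \emph{reflections} of $W$, that is, of conjugates of the generators, and let $n:\mathcal R\to\Z$ be any function. Given a reduced expression $w=s_{c_1}\cdots s_{c_k}$, put
\[
r_j=s_{c_1}\cdots s_{c_{j-1}}s_{c_j}s_{c_{j-1}}\cdots s_{c_1},\qquad
\psi_j=t_{c_1}^{n(r_1)}\cdots t_{c_j}^{n(r_j)},\qquad \psi_0=1,
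\]
and
\begin{equation}\label{fn}
f_n[w,y]=[\,s_{\psi_1(c_1)}\cdots s_{\psi_k(c_k)},\ \psi_k(y)\,].
\end{equation}

\begin{theorem}\label{main}
\leavevmode
\begin{enumerate}[(i)]
\item For every $n:\mathcal R\to\Z$, formula \eqref{fn} defines an isometry of $\D$, and the map
\[G\times\Z^{\mathcal R}\to\Isom(\D),\qquad(\gamma,n)\mapsto\gamma\circ f_n,\]
is a bijection. In particular, $G$ has uncountable index in $\Isom(\D)$.
\item There is a surjective homomorphism
\[\Isom(\D)\to(\Z/2)^{\lfloor g/2\rfloor+2}\]
whose kernel is a simple group and is contained in every non-trivial normal subgroup of $\Isom(\D)$.
\end{enumerate}
\end{theorem}

Our second result concerns item (4) of the list above. Avramidi \cite{Av} proved that the moduli space $\T/\Gamma$ is not a finite cover of any smaller orbifold. In the same paper he showed that a metric of infinite covolume can have extra symmetry: in his example, the isometry group contains the free product of $\Z$ with a finite index subgroup of the mapping class group. The group $G$ allows us to go much further, and to reach a compact quotient.

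\begin{theorem}\label{cocompact}
The action of $\Gamma$ on $\T$ extends to a smooth, properly discontinuous and cocompact action of $G$ on $\T$. Consequently:
\begin{enumerate}[(i)]
\item the orbifold $\T/\Gamma$ covers a compact orbifold;
\item $\T$ has a complete $\Gamma$-invariant Riemannian metric whose isometry group acts cocompactly;
\item some finite manifold cover of $\T/\Gamma$ is a smooth covering space of a closed aspherical manifold.
\end{enumerate}
\end{theorem}

Several of the ideas that we use come from earlier work. For finitely generated Coxeter groups, it is known that a symmetry of the defining graph which fixes the star of a vertex can be applied on one side of a wall only; see Haglund and Paulin \cite{HP} and Berlai and Ferov \cite{BF}. Our proof of simplicity follows the method of Tits \cite{Ti}, extended to spaces with walls in \cite{HP}, together with a double commutator argument which goes back to Higman \cite{Hi}. The manifold on which we first make $G$ act cocompactly is given by the reflection construction of Davis \cite{Da1}, which Nguyen Phan \cite{Ph} applied to Borel--Serre compactifications. The real content of Theorem \ref{cocompact} is that this manifold is $\Gamma$-equivariantly diffeomorphic to $\T$. We deduce this from a theorem of Kerckhoff on earthquakes, by an engulfing argument in the manner of Brown \cite{Br} and Stallings \cite{St}.

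\section{Preliminaries}\label{s:pre}

This section collects the facts on Coxeter groups and on Teichm\"uller space that will be needed. For the former, see \cite{Da2} and \cite{Sa}; for the standard facts on curves and mapping classes, see \cite{FM}.

Let $|w|$ be the word length of $w\in W$. Let $\Sigma$ be the complex whose vertex set is $W$, which has one edge labelled $c$ between $w$ and $ws_c$, and which has one square with vertices $w,ws_c,ws_cs_d,ws_d$ whenever $c$ and $d$ are disjoint. It is the $2$-skeleton of a CAT(0) cube complex, the Davis complex of $W$. The \emph{wall} of a reflection $r$ is the set of edges $\{w,ws_c\}$ such that $ws_cw^{-1}=r$. We shall use the following properties.

\begin{enumerate}[(W1)]
\item The complex $\Sigma$ is connected and simply connected.
\item Two edges lie in the same wall if and only if one can pass from one to the other by repeatedly taking the opposite side in a square. In particular, all the edges of a wall have the same label.
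\item Deleting the edges of a wall cuts the $1$-skeleton of $\Sigma$ into two connected components, which are exchanged by the reflection. Their vertex sets are called \emph{half-spaces}. The shorter endpoint of an edge of the wall is the one lying in the half-space containing $1$.
\item If the labels of two walls intersect, then one of the four intersections of a half-space of the first with a half-space of the second is empty.
\item The set $\delta(w)=\{c : |ws_c|<|w|\}$ is a simplex, which is non-empty if $w\neq1$. For a simplex $\sigma$, each left coset of $W_\sigma$ has a unique longest element, and this is the only element $w$ of the coset for which $\sigma\subset\delta(w)$.
\item Every element of finite order in $W$ is conjugate into some $W_\sigma$.
\end{enumerate}

Let $H_c$ be the half-space of the wall of $s_c$ which contains $s_c$. Its complement is $s_cH_c$, and every half-space has the form $wH_c$. By locating the vertices $1$, $s_c$ and $s_d$, we see from (W4) that
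\begin{equation}\label{disjoint}
H_c\cap H_d=\emptyset\quad\text{if $c$ and $d$ intersect.}
\end{equation}

The group $\Gamma$ acts faithfully on the set of curves, and $\Gamma^+$ is generated by Dehn twists. The groups $\Gamma$ and $\Gamma^+$ have the same orbits on the set of curves. These are called \emph{types}, and there are $q=\lfloor g/2\rfloor+1$ of them. Any two distinct types have disjoint representatives. Given finitely many curves, each type contains a curve which intersects all of them, as one sees by applying a high power of a pseudo-Anosov class.

We shall also rely on two theorems. The first is due to Masur and Wolf \cite{MW}.

\begin{theorem}\label{MW}
Every isometry of $\T$ for the Weil--Petersson metric belongs to $\Gamma$.
\end{theorem}

Let $\ell_c:\T\to\mathbb R$ be the hyperbolic length of $c$. A \emph{weighted simplex} is a formal sum $\mu=\sum a_cc$ over a simplex, with $a_c\geq 0$, and we put $\ell_\mu=\sum a_c\ell_c$. Kerckhoff \cite{Ke} proved that distinct measured laminations define distinct infinitesimal earthquakes at any point of $\T$. By Wolpert's duality between twist vectors and differentials of lengths \cite{Wo1}, this gives the following statement (see also \cite[\S5]{Th}).

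\begin{theorem}\label{Kerckhoff}
If $\mu$ and $\nu$ are weighted simplices, possibly zero, and if $d\ell_\mu=d\ell_\nu$ at some point of $\T$, then $\mu=\nu$.
\end{theorem}

\section{Actions on chambers}

The projection $\D\to\Tb$, $[w,y]\mapsto y$, does not increase distances. Hence every chamber is an isometric copy of $\Tb$. We call $[w,\T]$ an \emph{open chamber}. We begin by recognising the open chambers from the metric.

\begin{lemma}\label{regular}
Open chambers are open in $\D$. A point of $\D$ has a compact neighbourhood if and only if it lies in an open chamber.
\end{lemma}

\begin{proof}
A point of an open chamber belongs to no other chamber. Therefore, for $y\in\T$, a path which starts at $[w,y]$ and is shorter than the distance from $y$ to $\Tb\setminus\T$ stays in $[w,\T]$. So $[w,\T]$ is open, and it is locally compact because $\T$ is.

Suppose next that $c\in\sigma(y)$. Every ball about $[w,y]$ contains a point $[w,y']$ with $y'\in\T$. Since $T_c$ fixes $y$, the ball contains all the points $[w,T_c^k(y')]$, $k\in\Z$. The group generated by $T_c$ acts freely, properly and isometrically on $\T$, so the mutual distances of these points have a positive lower bound. Thus the ball is not relatively compact.
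\end{proof}

Two adjacent chambers $w$ and $ws_c$ meet along a copy of $\Tb_c=\{y: c\in\sigma(y)\}$, which is the closure of the stratum $\T_c=\{y:\sigma(y)=\{c\}\}$. We determine which mapping classes are invisible there.

\begin{lemma}\label{fixator}
The subgroup of $\Gamma$ which fixes $\Tb_c$ pointwise is infinite cyclic, generated by $t_c$. If $c$ and $d$ are disjoint, then $t_c$ fixes $c$ and $d$, and $t_c,t_d$ form a basis of a free abelian group of rank two.
\end{lemma}

\begin{proof}
The stratum $\T_c$ is the product of the Teichm\"uller spaces of the components of $S\setminus c$. An extended mapping class which fixes it pointwise preserves $c$, and it is determined up to a power of the Dehn twist about $c$ by its restriction to $S\setminus c$. Every component of $S\setminus c$ has a Teichm\"uller space of positive dimension, so this restriction cannot exchange two components. Each component has positive genus and one or two punctures. The extended mapping class group of such a surface acts faithfully on its Teichm\"uller space, except in genus one, where the kernel has order two and is generated by the hyperelliptic involution.

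A twice-punctured torus occurs only when $g=2$ and $c$ is non-separating. Its involution is then the restriction of the hyperelliptic involution of $S$, which is trivial in $\Gamma$. The involution of a once-punctured torus is the restriction of the half-twist. If $g=2$ and $c$ is separating, there are two half-twists; they differ by the hyperelliptic involution of $S$, and so they define the same element $t_c$ of $\Gamma$. This proves the first assertion.

A half-twist fixes every curve inside its torus, so $t_c(d)=d$ in all cases. Hence $t_ct_dt_c^{-1}=t_{t_c(d)}=t_d$. Finally, $t_c$ and $t_d$ are independent because $T_c$ and $T_d$ are.
\end{proof}

We can now describe the isometries by conditions which involve one edge of $\Sigma$ at a time.

\begin{proposition}\label{local}
The isometries of $\D$ are exactly the maps of the form
\begin{equation}\label{form}
f[w,y]=[F(w),\phi_w(y)],
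\end{equation}
where $F$ is a bijection of $W$ and the $\phi_w$ are elements of $\Gamma$ such that, for all $w$ and $c$,
\begin{equation}\label{edge}
F(ws_c)=F(w)s_{\phi_w(c)}\qquad\text{and}\qquad\phi_w^{-1}\phi_{ws_c}\in\langle t_c\rangle .
\end{equation}
The map $F$ and the elements $\phi_w$ are determined by $f$.
\end{proposition}

\begin{proof}
By Lemma \ref{regular}, the open chambers are the connected components of the set of points having a compact neighbourhood. An isometry $f$ therefore permutes them, and this defines $F$. By Theorem \ref{MW}, there is a unique $\phi_w\in\Gamma$ such that \eqref{form} holds for $y\in\T$. By continuity it holds for $y\in\Tb$. For $y\in\T_c$ we have $[w,y]=[ws_c,y]$, whence
\[\phi_w(y)=\phi_{ws_c}(y)\quad\text{and}\quad F(w)^{-1}F(ws_c)\in\{1,s_{\phi_w(c)}\}.\]
Lemma \ref{fixator} and the injectivity of $F$ now give \eqref{edge}.

Conversely, suppose that \eqref{edge} holds. If $c\in\sigma(y)$, then $\phi_{ws_c}(y)=\phi_w(y)$ and $\phi_w(c)\in\sigma(\phi_w(y))$. So \eqref{form} takes the same value on $(w,y)$ and on $(ws_c,y)$, and $f$ is well defined. The formula $[F(w),y']\mapsto[w,\phi_w^{-1}(y')]$ is well defined too. Indeed, let $F(w')=F(w)s_{c'}$ with $c'\in\sigma(y')$, and put $c=\phi_w^{-1}(c')$. Then $w'=ws_c$ by \eqref{edge}, the curve $c$ is pinched at $\phi_w^{-1}(y')$, and $\phi_{w'}^{-1}(y')=\phi_w^{-1}(y')$. Thus $f$ is a bijection. Both $f$ and $f^{-1}$ map chambers isometrically onto chambers, so neither increases distances.
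\end{proof}

By \eqref{edge} and Lemma \ref{fixator}, $F$ sends edges to edges and squares to squares, and the same holds for $F^{-1}$. So $\Isom(\D)$ acts on $\Sigma$. It therefore permutes the half-spaces, by the rule $f(wH_c)=F(w)H_{\phi_w(c)}$.

\section{Twists along walls}

In this section we solve the equations \eqref{edge}. For an isometry $f$, define integers $a(w,c)$ by $\phi_{ws_c}=\phi_wt_c^{a(w,c)}$. Clearly $a(ws_c,c)=-a(w,c)$.

\begin{lemma}\label{twisting}
There is a function $n:\mathcal R\to\Z$ such that
\begin{equation}\label{an}
a(w,c)=\begin{cases}\phantom{-}n(ws_cw^{-1})&\text{if }|ws_c|>|w|,\\ -n(ws_cw^{-1})&\text{if }|ws_c|<|w|.\end{cases}
\end{equation}
\end{lemma}

\begin{proof}
Let $c$ and $d$ be disjoint. Going from $w$ to $ws_cs_d$ along the two sides of a square, we get
\[t_c^{a(w,c)}t_d^{a(ws_c,d)}=t_d^{a(w,d)}t_c^{a(ws_d,c)}.\]
Hence $a(w,c)=a(ws_d,c)$ by Lemma \ref{fixator}. The vertices $w$ and $ws_d$ are on the same side of the wall of $ws_cw^{-1}$, since the edge between them is not labelled $c$. The lemma now follows from (W2) and (W3).
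\end{proof}

We call $n$ the \emph{twisting function} of $f$. It turns out to be unconstrained.

\begin{proposition}\label{existence}
For every $n:\mathcal R\to\Z$, there is a unique isometry which fixes the base chamber pointwise and whose twisting function is $n$. It is given by \eqref{fn}.
\end{proposition}

\begin{proof}
Define $a(w,c)$ by \eqref{an}. Then $a(ws_c,c)=-a(w,c)$, and $a(ws_d,c)=a(w,c)$ when $c$ and $d$ are disjoint. The isometry we look for must satisfy $F(1)=1$, $\phi_1=1$ and
\begin{equation}\label{recursion}
\bigl(F(ws_c),\phi_{ws_c}\bigr)=\bigl(F(w)s_{\phi_w(c)},\ \phi_wt_c^{a(w,c)}\bigr).
\end{equation}
Applied along a reduced expression, this recursion yields \eqref{fn}, and uniqueness follows.

For existence, use \eqref{recursion} to attach a pair $(F,\phi)\in W\times\Gamma$ to every edge path of $\Sigma$ starting at $1$. Since $t_c(c)=c$, crossing an edge and coming back does not change the pair. Suppose that a path ends at $w$ with the pair $(F,\phi)$, and let $c$ and $d$ be disjoint. By Lemma \ref{fixator}, both ways of continuing it around the square to $ws_cs_d$ give
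\[\bigl(Fs_{\phi(c)}s_{\phi(d)},\ \phi\, t_c^{a(w,c)}t_d^{a(w,d)}\bigr).\]
By (W1), the pair depends only on the endpoint $w$ of the path. We denote it by $(F(w),\phi_w)$; then \eqref{edge} holds.

The map $F$ sends edges to edges and squares to squares. At the vertex $w$ it transforms the labels by $\phi_w$, which is a bijection of the set of curves preserving disjointness in both directions. So $F$ induces isomorphisms between the links of vertices, and it is a covering map $\Sigma\to\Sigma$. By (W1) it is bijective, and Proposition \ref{local} applies.
\end{proof}

\begin{remark}\label{fc}
Let $f_c$ be the isometry $f_n$ for which $n(s_c)=1$ and $n$ vanishes on all other reflections. Since half-spaces are connected, \eqref{recursion} shows that $f_c$ coincides with $t_c\in G$ on the chambers in $H_c$, and with the identity on all the other chambers. This is the simplest isometry which does not lie in $G$.
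\end{remark}

\section{Half-spaces}

For a half-space $H$, let $I(H)$ be the group of isometries which fix pointwise every chamber $w\notin H$. We have $fI(H)f^{-1}=I(fH)$ for every isometry $f$, and $I(H)$ commutes with $I(H')$ when $H\cap H'=\emptyset$. Our first task in this section is to identify the group generated by all the $I(H)$.

Let $\pi:W\to(\Z/2)^q$ be the homomorphism which counts, modulo $2$, the letters of each type. Let $o:\Gamma\to\Z/2$ be the homomorphism with kernel $\Gamma^+$. For an isometry $f$, the element
\[\theta(f)=\bigl(\pi(F(w))-\pi(w),\ o(\phi_w)\bigr)\in(\Z/2)^{q+1}\]
is independent of $w$, by \eqref{edge}. It follows that $\theta$ is a homomorphism. It is surjective, because $\theta(v,\phi)=(\pi(v),o(\phi))$ for $(v,\phi)\in G$. We denote its kernel by $N$.

\begin{lemma}\label{generation}
The group $N$ is generated by the subgroups $I(H)$.
\end{lemma}

\begin{proof}
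Let $N'$ be the group that they generate; it is normal in $\Isom(\D)$. An isometry which fixes some chamber pointwise lies in $N$. Hence $N'\subset N$, and $f_n\in N$ for all $n$.

We first show that $f_n\in N'$. Choose curves $c$ and $d$ which together fill $S$. Let $\mathcal R_c$ be the set of reflections whose wall contains an edge with an endpoint in $H_c$, and define $\mathcal R_d$ likewise. These sets are disjoint. Indeed, suppose that a wall with label $e$ has an endpoint of an edge in $H_c$ and another in $H_d$. By (W2), these two vertices are joined by a path none of whose labels intersects $e$. By \eqref{disjoint}, this path crosses the walls of both $s_c$ and $s_d$. So $e$ intersects neither $c$ nor $d$, which is impossible.

Let $n'$ be equal to $n$ on $\mathcal R_c$ and to $0$ elsewhere. Every vertex of $H_c$ can be reached from $1$ by crossing only walls of reflections in $\mathcal R_c$, and similarly for $d$. By \eqref{recursion}, $f_{n'}$ agrees with $f_n$ on the chambers in $H_c$, and with the identity on the chambers in $H_d$. Therefore
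\[f_n=f_{n'}\,(f_{n'}^{-1}f_n)\in I(W\setminus H_d)\,I(W\setminus H_c)\subset N'.\]

Next we show that $G\cap N\subset N'$. By Remark \ref{fc},
\[t_c=f_c\,(f_c^{-1}t_c)\in I(H_c)\,I(W\setminus H_c)\]
for every curve $c$. Hence $\Gamma^+\subset N'$. Consequently, the image of $s_c$ in $\Isom(\D)/N'$ depends only on the type of $c$. These images commute, since distinct types have disjoint representatives. So $\ker\pi\subset N'$, and $G\cap N=\ker\pi\rtimes\Gamma^+$ is contained in $N'$.

Finally, let $f\in N$ and put $\gamma=(F(1),\phi_1)\in G$. Then $\gamma^{-1}f$ fixes the base chamber pointwise, so it is some $f_n$. It follows that $\gamma\in G\cap N$, and that $f=\gamma f_n\in N'$.
\end{proof}

The next two lemmas show that half-spaces can be moved around freely.

\begin{lemma}\label{compress}
For any two half-spaces $H$ and $H'$, there is $h\in N$ such that $hH\subset H'$.
\end{lemma}

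\begin{proof}
Write $H=uH_c$ and $H'=vH_d$. If two curves $e$ and $e'$ intersect, then $s_{e'}H_e\subset H_{e'}$ by \eqref{disjoint}. So if $c=c_0,c_1,\dots,c_k=d$ is a sequence in which consecutive curves intersect, the element $h=vs_{c_k}\cdots s_{c_1}u^{-1}$ sends $H$ into $H'$. We may prescribe $k\geq2$ and the types of $c_1,\dots,c_{k-1}$ as we please, and we do so in such a way that $\pi(h)=0$.
\end{proof}

\begin{lemma}\label{displace}
For every isometry $f\neq1$, there is a half-space $H$ such that $fH\cap H=\emptyset$.
\end{lemma}

\begin{proof}
If $F$ were the identity, then by \eqref{edge} each $\phi_w$ would fix all curves, and $f$ would be trivial. After conjugating by an element of $W$, we may therefore assume that $u=F(1)\neq1$. Take a reduced expression $u=s_{d_1}\cdots s_{d_k}$, and choose a curve $c$ such that both $c$ and $c'=\phi_1(c)$ intersect every $d_j$. We have $fH_c=uH_{c'}$.

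The vertex $us_{c'}$ lies in both $H_{d_1}$ and $uH_{c'}$, and $u$ lies in the first but not in the second. The vertex $1$ lies in neither, since it is joined to $u$ by a path with no label $c'$. By (W4), $uH_{c'}\subset H_{d_1}$. As $H_{d_1}\cap H_c=\emptyset$ by \eqref{disjoint}, we can take $H=H_c$.
\end{proof}

We write $[x,y]=xyx^{-1}y^{-1}$ for commutators of isometries.

\begin{lemma}\label{commutator}
If $c$ and $d$ intersect, then every element of $I(H_d)$ is a commutator of two elements of $I(W\setminus H_c)$.
\end{lemma}

\begin{proof}
Put $b=(f_c^{-1}t_c)^2$. It belongs to $I(W\setminus H_c)$, and on the chambers outside $H_c$ it coincides with $t_c^2$, which is $T_c$ or $T_c^2$. The curves $d_k=t_c^{2k}(d)$, $k\geq0$, intersect $c$ and intersect one another. By \eqref{disjoint}, the half-spaces $b^kH_d=H_{d_k}$ are pairwise disjoint and contained in $W\setminus H_c$. No edge joins two of them, because their walls have different labels.

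Let $x\in I(H_d)$. Define $z$ to be $b^kxb^{-k}$ on the chambers in $H_{d_k}$ for each $k\geq 0$, and to be the identity on the remaining chambers. This permutes the chambers, and on any two adjacent chambers it agrees with a single isometry. So \eqref{edge} holds, and $z$ is an isometry by Proposition \ref{local}. It lies in $I(W\setminus H_c)$. The isometry $bzb^{-1}$ has the same description with $k\geq1$. Hence $x=z(bzb^{-1})^{-1}=[z,b]$.
\end{proof}

\section{The thick part}

We now turn to Theorem \ref{cocompact}, for which we reflect the thick part of $\T$ instead of $\Tb$. Fix $\epsilon>0$ so small that, on any hyperbolic surface, distinct simple closed geodesics of length at most $2\epsilon$ are disjoint. Put
\[Y=\{y\in\T:\ell_c(y)\geq\epsilon\text{ for all }c\},\qquad\sigma_\epsilon(y)=\{c:\ell_c(y)=\epsilon\},\]
and let $Y^\circ=\{y\in Y:\sigma_\epsilon(y)=\emptyset\}$. By Mumford's theorem \cite{Mu}, $Y/\Gamma$ is compact; this holds for any positive value of $\epsilon$. Recall also that only finitely many curves have length less than a given bound somewhere on a given compact subset of $\T$.

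\begin{definition}
Let $U$ be the quotient of $W\times Y$ obtained by identifying $(w,y)$ with $(wv,y)$ for all $v\in W_{\sigma_\epsilon(y)}$. We again write $[w,y]$ for its points, we call the sets $[w,Y]$ chambers, and we let $G$ act by \eqref{action}.
\end{definition}

The space $U$ is a smooth manifold without boundary in a natural way. Given a point $[w,y]$, put $\sigma=\sigma_\epsilon(y)$, and take Fenchel--Nielsen coordinates for a pants decomposition containing $\sigma$. Write them as $((\ell_c)_{c\in\sigma},z)$. A neighbourhood of $[w,y]$ consists of the points $[wv,y']$ with $v\in W_\sigma$ and $y'\in Y$ close to $y$. As coordinates of such a point we take $z(y')$ and the numbers
\begin{equation}\label{chart}
u_c=\pm\sqrt{\ell_c(y')-\epsilon}\qquad(c\in\sigma),
\end{equation}
with the minus sign exactly when $s_c$ occurs in $v$. Since $\ell_c=\epsilon+u_c^2$, every smooth function on $\T$ becomes a smooth function of $(u,z)$, even in each $u_c$. It follows that these charts are compatible and that $G$ acts smoothly. On $[1,Y^\circ]$ we recover the usual smooth structure of $Y^\circ$.

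The chambers form a locally finite closed cover of $U$, they are permuted transitively by $G$, and the stabiliser $\Gamma$ of the base chamber acts on it properly and cocompactly. Hence the action of $G$ on $U$ is properly discontinuous and cocompact. We fix a $G$-invariant Riemannian metric on $U$, which is necessarily complete.

We shall compare both $\T$ and $U$ with $Y^\circ$, by means of the following criterion.

\begin{lemma}\label{engulf}
Let $\Gamma$ act smoothly and properly discontinuously on a manifold $M$ which is the union of invariant open sets $V_0\subset V_1\subset\cdots$. Suppose that for each $k\geq1$ there is an invariant smooth vector field on $V_k$ such that, for every $x\in V_k\setminus V_{k-1}$:
\begin{enumerate}[(a)]
\item the forward trajectory of $x$, as long as it is defined, stays in $V_k\setminus V_{k-1}$;
\item the backward trajectory of $x$ meets $V_{k-1}$.
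\end{enumerate}
Then there is a $\Gamma$-equivariant diffeomorphism $V_0\to M$.
\end{lemma}

\begin{proof}
Call a subset of $M$ \emph{cocompact} if it is the $\Gamma$-orbit of a compact set. Such a subset is closed.

Let $A\subset V_k$ and $B\subset V_{k-1}$ be cocompact. We claim that some equivariant diffeomorphism of $M$ fixes $B$ pointwise and sends $A$ into $V_{k-1}$. Let $\xi$ be the given field on $V_k$, and write $A=\Gamma A_0$ with $A_0$ compact. By (b) and the compactness of $A_0\setminus V_{k-1}$, there is a compact set $E\subset V_k$ which contains, for each point of $A_0\setminus V_{k-1}$, a segment of backward trajectory from this point to $V_{k-1}$. Choose an invariant smooth function $\chi\geq0$ which is equal to $1$ on $\Gamma E\setminus V_{k-1}$ and whose support is a cocompact subset of $V_k\setminus B$. The field $\chi\xi$, extended by zero, generates an equivariant flow $\Phi_t$ on $M$ which fixes $B$ pointwise. By (a), $\Phi_{-t}(V_{k-1})\subset V_{k-1}$ for $t\geq0$. So the invariant open sets $\Phi_t(V_{k-1})$ increase with $t$. By the choice of $\chi$ they cover $A_0$, and hence one of them contains $A$. This proves the claim.

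Every cocompact set lies in some $V_k$. By applying the claim $k$ times, we see that for any cocompact sets $A\subset M$ and $B\subset V_0$, some equivariant diffeomorphism of $M$ fixes $B$ pointwise and sends $A$ into $V_0$.

Take increasing sequences of cocompact sets $K_j\subset V_0$ and $L_j\subset M$ whose interiors cover $V_0$ and $M$ respectively, with $L_0=\emptyset$. Starting with $h_0=\mathrm{id}$, we construct equivariant diffeomorphisms $h_j$ of $M$ such that $B_j=K_j\cup h_j^{-1}(L_j)$ lies in $V_0$. Given $h_j$, choose an equivariant diffeomorphism $h$ which fixes $B_j$ pointwise and sends $h_j^{-1}(L_{j+1})$ into $V_0$, and put $h_{j+1}=h_jh^{-1}$. Then $B_j\subset B_{j+1}\subset V_0$, and $h_{j+1}=h_j$ on $B_j$. The sequence $(h_j)$ is thus eventually constant near every point of $V_0$. Its limit is an equivariant injective local diffeomorphism $V_0\to M$ whose image contains every $L_j$.
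\end{proof}

A first application is the following form of the well-known retraction of $\T$ to its thick part (compare \cite{JW}).

\begin{corollary}\label{thick}
The manifolds $Y^\circ$ and $\T$ are $\Gamma$-equivariantly diffeomorphic.
\end{corollary}

\begin{proof}
Take $V_0=Y^\circ$ and $V_k=\T$ for $k\geq1$. The lengths of disjoint curves have independent differentials. So a partition of unity gives an invariant field $\xi$ on $\T$ such that $\xi(\ell_c)<0$ wherever $\ell_c\leq\epsilon$. Condition (a) is clear. Along a backward trajectory, a length greater than $\epsilon$ remains so, and the other lengths increase. The trajectory therefore stays in a set which is compact modulo $\Gamma$. Hence it is defined for all negative times, and the finitely many lengths which are at most $\epsilon$ increase at a rate bounded away from zero. This gives (b).
\end{proof}

To treat $U$, we need a flow in each chamber which enters through the faces turned towards the base chamber and leaves through the others. For a non-empty simplex $\delta$, let $\Gamma_\delta$ be its setwise stabiliser and put
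\[Y_\delta=\{y\in Y:\sigma_\epsilon(y)\subset\delta\}.\]
We give $Y_\delta$ the structure of a manifold with corners coming from the embedding $y\mapsto[1,y]$ in $U$. For this structure, the functions $u_d=\sqrt{\ell_d-\epsilon}$, $d\in\delta$, are smooth. Vector fields on $Y_\delta$ are not required to be tangent to the boundary.

\begin{lemma}\label{field}
There is a $\Gamma_\delta$-invariant smooth vector field $\eta_\delta$ on $Y_\delta$ such that:
\begin{enumerate}[(i)]
\item $\eta_\delta(u_d)>0$ everywhere, for every $d\in\delta$;
\item $\eta_\delta(\ell_c)<0$ wherever $\ell_c\leq2\epsilon$, for every $c\notin\delta$.
\end{enumerate}
\end{lemma}

\begin{proof}
Let $y\in Y_\delta$, and put $\sigma=\sigma_\epsilon(y)$ and $\tau=\{c:\ell_c(y)\leq2\epsilon\}$. Then $\tau$ is a simplex and $\sigma\subset\delta\cap\tau$. We claim that there is a vector $v$ tangent to $\T$ at $y$ such that
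\[
d\ell_c(v)=0\ \ (c\in\sigma),\qquad d\ell_c(v)>0\ \ (c\in\delta\setminus\sigma),\qquad d\ell_c(v)<0\ \ (c\in\tau\setminus\delta).
\]
If not, the separation theorem for convex sets yields a relation
\[\sum_{c\in\delta\setminus\sigma}a_c\,d\ell_c-\sum_{c\in\tau\setminus\delta}a_c\,d\ell_c+\sum_{c\in\sigma}b_c\,d\ell_c=0\]
at $y$, in which the $a_c$ are non-negative and not all zero. Moving the terms with negative coefficients to the right, we obtain $d\ell_\mu=d\ell_\nu$, where $\mu$ is supported in the simplex $\delta$ and $\nu$ in the simplex $\tau$. No curve has positive weight in both $\mu$ and $\nu$, and they are not both zero. This contradicts Theorem \ref{Kerckhoff}, and the claim is proved.

In the Fenchel--Nielsen coordinates used for \eqref{chart}, $v$ involves only the variables $z$, so we may regard it as tangent to $U$ at $[1,y]$. The vector $v+\sum_{c\in\sigma}\partial/\partial u_c$ satisfies (i) and (ii) at $y$, because every length function is even in each of the coordinates $u_c$. Near $y$, no curve outside $\tau$ has length at most $2\epsilon$. Therefore any smooth extension of this vector satisfies (i) and (ii) near $y$. The conditions (i) and (ii) are convex and $\Gamma_\delta$-invariant, and $\Gamma_\delta$ acts properly. So we obtain $\eta_\delta$ by a partition of unity followed by averaging.
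\end{proof}

\begin{proposition}\label{development}
The manifolds $Y^\circ$ and $U$ are $\Gamma$-equivariantly diffeomorphic.
\end{proposition}

\begin{proof}
Let $V_k$ be the complement in $U$ of the union of the chambers $w$ with $|w|>k$. These sets are open and $\Gamma$-invariant, their union is $U$, and $V_0=[1,Y^\circ]$. We verify the hypothesis of Lemma \ref{engulf}. Fix $k\geq1$. By (W5), $V_k\setminus V_{k-1}$ is the disjoint union of the sets
\[C_w=[w,Y]\cap V_k=[w,Y_{\delta(w)}],\qquad|w|=k.\]
They form a locally finite family of closed subsets of $V_k$.

By choosing $\eta_\delta$ for one simplex in each $\Gamma$-orbit, we may assume that $\phi_*\eta_\delta=\eta_{\phi(\delta)}$ for all $\phi\in\Gamma$. Transport $\eta_{\delta(w)}$ to $C_w$ by the action of $w$. Since $\delta(\phi(w))=\phi(\delta(w))$, this defines a $\Gamma$-invariant field along $V_k\setminus V_{k-1}$. Using a partition of unity and averaging, we extend it to an invariant smooth field $\xi$ on $V_k$.

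Near a point $[w,y]$ of $C_w$, the set $C_w$ is given in the chart \eqref{chart} by the inequalities $u_c\geq0$, and $\xi(u_c)>0$. This gives condition (a).

Suppose that (b) fails. Then some maximal backward trajectory stays in $V_k\setminus V_{k-1}$, and hence in a single $C_w$. Put $\delta=\delta(w)$. As we follow the trajectory backward, the lengths $\ell_d$ with $d\in\delta$ decrease by Lemma \ref{field}(i). By Lemma \ref{field}(ii), a length $\ell_c$ with $c\notin\delta$ cannot fall below the minimum of $2\epsilon$ and its initial value. So there are $L>0$ and $\epsilon'>\epsilon$ such that the trajectory lies in $[w,Q]$, where
\[Q=\{y\in Y:\ \ell_d(y)\leq L\text{ for }d\in\delta,\ \ \ell_c(y)\geq\epsilon'\text{ for }c\notin\delta\}\subset Y_\delta.\]

The set $Q$ is closed in $Y$, and $Q/\Gamma_\delta$ is compact. Indeed, write $Y=\Gamma Y_0$ with $Y_0$ compact. If $\phi(Y_0)$ meets $Q$, then all the curves of $\phi^{-1}(\delta)$ have length at most $L$ at a point of $Y_0$. This leaves finitely many possibilities for $\phi^{-1}(\delta)$, that is, for the coset $\Gamma_\delta\phi$.

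It follows that, on the closed subset $[w,Q]$ of the complete manifold $U$, the norm of $\xi$ is bounded above and $\xi(u_d)$ has a positive lower bound for $d\in\delta$. By the first bound, our trajectory is defined for all negative times. By the second, the non-negative function $u_d$ tends to $-\infty$ along it. Since $\delta$ is non-empty, this is a contradiction.
\end{proof}

\section{Proofs of the main theorems}

It remains to assemble the results of the preceding sections.

\begin{proof}[Proof of Theorem \ref{main}]
By Proposition \ref{local}, for every isometry $f$ there is exactly one $\gamma\in G$ such that $\gamma^{-1}f$ fixes the base chamber pointwise, namely $\gamma=(F(1),\phi_1)$. By Lemma \ref{twisting} and Proposition \ref{existence}, the map $n\mapsto f_n$ is a bijection from $\Z^{\mathcal R}$ onto the set of isometries which fix the base chamber pointwise. As $\mathcal R$ is infinite, this proves (i).

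For (ii), we use the surjective homomorphism $\theta:\Isom(\D)\to(\Z/2)^{q+1}$ and its kernel $N$. Both assertions will follow if we show that every non-trivial subgroup $M$ of $\Isom(\D)$ which is normalised by $N$ contains $N$.

Take $f\neq1$ in $M$. By Lemma \ref{displace}, there is a half-space $H$ disjoint from $fH$. Let $x,y\in I(H)$. Since $x$ and $y$ normalise $M$, we have $[[f,x],y]\in M$. The element $fxf^{-1}$ lies in $I(fH)$, so it commutes with $x$ and $y$, and therefore $[[f,x],y]=[x^{-1},y]$. Thus $M$ contains the commutator subgroup of $I(H)$. By Lemma \ref{compress}, it contains the commutator subgroup of $I(H')$ for every half-space $H'$. By Lemma \ref{commutator}, it then contains $I(H_d)$ for every curve $d$. By Lemma \ref{compress} again, it contains every $I(H')$. Hence $N\subset M$ by Lemma \ref{generation}.
\end{proof}

\begin{proof}[Proof of Theorem \ref{cocompact}]
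Corollary \ref{thick} and Proposition \ref{development} give a $\Gamma$-equivariant diffeomorphism $U\to\T$. Transporting the action of $G$ by this diffeomorphism, we obtain the required action on $\T$. The map $\T/\Gamma\to\T/G$ gives (i), and any $G$-invariant Riemannian metric gives (ii).

For (iii), we use a result of Bestvina, Bromberg and Fujiwara \cite[\S5]{BBF}: the mapping class group has a finite index subgroup such that two distinct curves in the same orbit always intersect. After passing to a further finite index subgroup, we get a torsion-free finite index subgroup $\Gamma_0$ of $\Gamma$ with this property. It has a finite number $p$ of orbits of curves. Let $W_0$ be the kernel of the homomorphism $W\to(\Z/2)^p$ which counts the letters in each orbit. This homomorphism is injective on every $W_\sigma$, so $W_0$ is torsion-free by (W6). Moreover $W_0$ is normalised by $\Gamma_0$. Thus $G_0=W_0\rtimes\Gamma_0$ is a torsion-free subgroup of finite index in $G$. Since $\T$ is contractible, $\T/G_0$ is a closed aspherical manifold, and it is covered by $\T/\Gamma_0$.
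\end{proof}

We end with two questions which we have not addressed. One may ask whether every quasi-isometry of $\D$ lies at bounded distance from one of the isometries found here, at least in large genus. It would also be interesting to know which curvature properties can be imposed on the metrics of Theorem \ref{cocompact}(ii).

\begin{thebibliography}{99}

\bibitem{Av} G. Avramidi, Smith theory, $L^2$-cohomology, isometries of locally symmetric manifolds, and moduli spaces of curves. Duke Math. J. 163 (2014), 1--34.

\bibitem{BF} F. Berlai and M. Ferov, On the non-discreteness of automorphism groups of Cayley graphs of Coxeter groups. arXiv:2302.04444.

\bibitem{BBF} M. Bestvina, K. Bromberg and K. Fujiwara, Constructing group actions on quasi-trees and applications to mapping class groups. Publ. Math. Inst. Hautes \'Etudes Sci. 122 (2015), 1--64.

\bibitem{Br} M. Brown, The monotone union of open $n$-cells is an open $n$-cell. Proc. Amer. Math. Soc. 12 (1961), 812--814.

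\bibitem{Da1} M. W. Davis, Groups generated by reflections and aspherical manifolds not covered by Euclidean space. Ann. of Math. (2) 117 (1983), 293--324.

\bibitem{Da2} M. W. Davis, The geometry and topology of Coxeter groups. Princeton University Press, 2008.

\bibitem{FM} B. Farb and D. Margalit, A primer on mapping class groups. Princeton University Press, 2012.

\bibitem{FW} B. Farb and S. Weinberger, The intrinsic asymmetry and inhomogeneity of Teichm\"uller space. Duke Math. J. 155 (2010), 91--103.

\bibitem{HP} F. Haglund and F. Paulin, Simplicit\'e de groupes d'automorphismes d'espaces \`a courbure n\'egative. Geom. Topol. Monogr. 1 (1998), 181--248.

\bibitem{Hi} G. Higman, On infinite simple permutation groups. Publ. Math. Debrecen 3 (1954), 221--226.

\bibitem{HOPP} Y. Huang, K. Ohshika, H. Pan and A. Papadopoulos, The earthquake metric on Teichm\"uller space. arXiv:2404.19515.

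\bibitem{Iv} N. V. Ivanov, Automorphisms of complexes of curves and of Teichm\"uller spaces. Internat. Math. Res. Notices 1997, no. 14, 651--666.

\bibitem{JW} L. Ji and S. A. Wolpert, A cofinite universal space for proper actions for mapping class groups. Contemp. Math. 510 (2010), 151--163.

\bibitem{Ke} S. P. Kerckhoff, Earthquakes are analytic. Comment. Math. Helv. 60 (1985), 17--30.

\bibitem{MW} H. Masur and M. Wolf, The Weil--Petersson isometry group. Geom. Dedicata 93 (2002), 177--190.

\bibitem{Mu} D. Mumford, A remark on Mahler's compactness theorem. Proc. Amer. Math. Soc. 28 (1971), 289--294.

\bibitem{Ph} T. T. Nguyen Phan, Gluing locally symmetric manifolds: asphericity and rigidity. arXiv:1108.4127.

\bibitem{Ro} H. L. Royden, Automorphisms and isometries of Teichm\"uller space. In: Advances in the theory of Riemann surfaces, Ann. of Math. Studies 66, Princeton University Press, 1971.

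\bibitem{Sa} M. Sageev, Ends of group pairs and non-positively curved cube complexes. Proc. London Math. Soc. (3) 71 (1995), 585--617.

\bibitem{St} J. Stallings, The piecewise-linear structure of Euclidean space. Proc. Cambridge Philos. Soc. 58 (1962), 481--488.

\bibitem{Th} W. P. Thurston, Minimal stretch maps between hyperbolic surfaces. Preprint, 1986, arXiv:math/9801039.

\bibitem{Ti} J. Tits, Sur le groupe des automorphismes d'un arbre. In: Essays on topology and related topics, Springer, 1970, 188--211.

\bibitem{Wa} C. Walsh, The horoboundary and isometry group of Thurston's Lipschitz metric. In: Handbook of Teichm\"uller theory, Vol. IV, Eur. Math. Soc., Z\"urich, 2014, 327--353.

\bibitem{Wo1} S. A. Wolpert, The Fenchel--Nielsen deformation. Ann. of Math. (2) 115 (1982), 501--528.

\bibitem{Wo2} S. A. Wolpert, Geometry of the Weil--Petersson completion of Teichm\"uller space. In: Surveys in differential geometry, Vol. VIII, Int. Press, 2003, 357--393.

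\bibitem{Ya1} S. Yamada, Weil--Petersson geometry of Teichm\"uller--Coxeter complex and its finite rank property. Geom. Dedicata 145 (2010), 43--63; arXiv:0805.2762.

\bibitem{Ya2} S. Yamada, Local and global aspects of Weil--Petersson geometry. In: Handbook of Teichm\"uller theory, Vol. IV, Eur. Math. Soc., Z\"urich, 2014; arXiv:1206.2083.

\end{thebibliography}
\end{document}
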